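\documentclass[11pt, letterpaper, reqno]{amsart}

\usepackage{amsfonts,amssymb,amsmath}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\vf}{\varphi}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\bD}{\mathbb D}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Inner functions on the polydisc]{Approximation by inner functions on the polydisc and functions with small majorants}
\author{Claude}
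\date{Autonomous unpublished manuscript}

\begin{abstract}
Douglas and Rudin proved that quotients of inner functions are uniformly dense among the unimodular functions on the circle, and Marshall proved that inner functions generate $H^\infty$ of the disc. Neither statement holds on the polydisc. We determine exactly which functions can be approximated in these two ways. On the bidisc they are the functions whose deviation from a continuous function has a majorant $\re b$ of small mean, where $b$ is bounded and has spectrum bounded from below. In three or more variables this condition is not sufficient, and the answer is its hereditary version.
\end{abstract}
\maketitle

\section{Introduction and Notations}
\label{intro}

Let $\bD^n$ be the unit polydisc, and let $m$ be the normalized Haar measure on $\bT^n$. We identify $H^\infty=H^\infty(\bD^n)$ with the functions in $L^\infty=L^\infty(\bT^n)$ whose Fourier spectrum lies in $\bZ_+^n$. A function $I\in H^\infty$ is inner if $|I|=1$ on $\bT^n$. Pointwise relations on $\bT^n$ are meant almost everywhere, and $\dist$ refers to the norm $\|\cdot\|_\infty$.

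Put $Z=z_1\cdots z_n$ and
$$
\cB:=\bigcup_{N\ge0}\bar Z^NH^\infty .
$$
So $\cB$ consists of the bounded functions whose spectrum is bounded from below in every coordinate. It is an algebra, and it contains the trigonometric polynomials. By a $C^*$-algebra we always mean a closed subalgebra of $L^\infty$ which contains the constants and is invariant under conjugation.

\begin{defin}
\label{def:qc}
A function $b\in\cB$ is an \textbf{$\eps$-majorant} for $\vf\in L^\infty$ if there is $u\in C(\bT^n)$ with
\begin{equation}
\label{maj}
|\vf-u|\le\re b,\qquad \int\re b\,dm<\eps .
\end{equation}
We call $\vf$ \textbf{quasi-continuous}, and write $\vf\in\cQ$, if it has an $\eps$-majorant for every $\eps>0$.
\end{defin}

If $b$ were allowed to be any bounded function, every $\vf$ would qualify. If $b$ had to be continuous, we would get the Riemann integrable functions.

\begin{remark}
\label{normal}
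Two normalizations in \eqref{maj} cost nothing. Projecting the values of $u$ onto the disc of radius $\|\vf\|_\infty$, we can have $\|u\|_\infty\le\|\vf\|_\infty$. Subtracting $iq$ from $b$, where $q$ is a real trigonometric polynomial close to $\operatorname{Im}b$ in $L^1$, we can have $\|b\|_1<\eps$.
\end{remark}

The majorants of a quasi-continuous function are not required to be quasi-continuous. Requiring this of them, of their majorants, and so on, leads to a second notion.

\begin{defin}
\label{def:hqc}
A set $\cS\subset L^\infty$ is \textbf{self-majorizing} if for every $\vf\in\cS$ and every $\eps>0$ it contains an $\eps$-majorant for $\vf$. We call $\vf$ \textbf{hereditarily quasi-continuous}, and write $\vf\in\cQ_h$, if $\vf$ belongs to some self-majorizing set. We put
$$
\cN:=\cQ_h\cap H^\infty .
$$
\end{defin}

Clearly $\cQ_h$ is the largest self-majorizing set, and $\cQ_h\subset\cQ$.

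For $n=1$, Douglas and Rudin \cite{DR} showed that every unimodular function is a uniform limit of quotients of inner functions. Marshall \cite{M} showed that the unit ball of $H^\infty$ is the closed convex hull of the inner functions, after Fisher \cite{F} had treated the disc algebra. For $n\ge2$ there are sufficient conditions. Rudin \cite{R1} extended Fisher's theorem to the polydisc algebra, and an argument of Bernard (see \cite{BGM}, \cite{G}) covers those $f$ for which $I\bar f\in H^\infty$ with some inner $I$. There are also obstructions. Range \cite{Ra} found a nowhere dense closed boundary for $H^\infty$ in the maximal ideal space of $L^\infty$, and this rules out the literal analogue of the Douglas--Rudin theorem. Non-approximation theorems for the ball can be found in \cite{R2}. To our knowledge, no necessary and sufficient condition has been given for either approximation problem on the polydisc. The next two theorems provide one.

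\begin{theorem}
\label{main}
Let $f\in H^\infty(\bD^n)$, $\|f\|_\infty\le1$. These conditions are equivalent:
\begin{enumerate}
\item $f$ lies in the closed algebra generated by the inner functions;
\item $f$ lies in the closed convex hull of the inner functions;
\item for all integers $r\ge1$ and all $\eps>0$ there are inner functions $I_1,\dots,I_r$ with
\begin{equation}
\label{rate}
\Big\|f-\frac{I_1+\dots+I_r}{r}\Big\|_\infty\le\frac2r+\eps ;
\end{equation}
\item $f$ is hereditarily quasi-continuous.
\end{enumerate}
If $n\le2$, they are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{4}
\item $f$ is quasi-continuous.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{DRthm}
The $C^*$-algebra generated by the inner functions of $\bD^n$ is $\cQ_h$. A unimodular $\vf\in L^\infty(\bT^n)$ is a uniform limit of quotients of inner functions if and only if $\vf\in\cQ_h$. If $n\le2$, one can replace $\cQ_h$ by $\cQ$ in both statements.
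\end{theorem}

For $n=1$ we have $\cQ=L^\infty$, see Section \ref{circle}. So the theorems of Douglas--Rudin and Marshall are special cases, and we use neither of them.

Part of Theorem \ref{main} is immediate: \textit{(3)} gives \textit{(2)}, and \textit{(2)} gives \textit{(1)}. It is also easy to see where the majorants come from. Let $I$ be inner, let $t>0$, and let $p$ be a trigonometric polynomial with $\|I-p\|_2<t$. Since $|I|=1$,
\begin{equation}
\label{innermaj}
|I-p|\le\frac t2+\frac{|I-p|^2}{2t}=\re\Big(\frac t2+\frac{1+|p|^2-2\bar pI}{2t}\Big).
\end{equation}
The function in parentheses is a $t$-majorant for $I$, and it is built from $I$ itself. This will give \textit{(1)} $\Rightarrow$ \textit{(4)}.

The work lies in \textit{(4)} $\Rightarrow$ \textit{(3)}, where inner functions have to be constructed, and in \textit{(5)} $\Rightarrow$ \textit{(4)}. The latter implication depends on the dimension, as the second part of the next result shows. The first part shows that our conditions do exclude some bounded holomorphic functions.

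\begin{theorem}
\label{ex}
\textup{(a)} Let $n\ge2$. There is a bounded linear map $\la\mapsto f_\la$ from $\ell^\infty$ to $H^\infty$ such that
$$
\frac12\limsup_k|\la_k|\le\dist(f_\la,\cQ)\le\dist(f_\la,\cN)\le\limsup_k|\la_k| .
$$
\textup{(b)} Let $n\ge3$. There is a quasi-continuous $g\in H^\infty$ which is not hereditarily quasi-continuous.
\end{theorem}

\begin{remark}
By Theorem \ref{main}, $\cN$ is the closed algebra generated by the inner functions. So for $n\ge2$ the quotient $H^\infty/\cN$ contains a copy of $\ell^\infty/c_0$. Also, the inner functions do not separate the maximal ideals of $H^\infty$. Indeed, if $f_\la\notin\cQ_h$, the Stone--Weierstrass theorem gives two characters of $L^\infty$ that agree on $\cQ_h$ and differ at $f_\la$.
\end{remark}

\subsection{Families of Discs}

Both approximation problems reduce to a single one. For $|a|<1$ and $|\xi|=1$, consider the automorphism of the closed disc
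$$
\Phi(a,\xi;w):=\frac{a+\xi w}{1+\bar a\xi w}.
$$
It has the expansion
\begin{equation}
\label{series}
\Phi(a,\xi;w)=a+(1-|a|^2)\sum_{l\ge1}(-\bar a)^{l-1}\xi^lw^l,\qquad |w|\le1 .
\end{equation}

\begin{defin}
Let $a_1,\dots,a_r\in\cN$, $\|a_j\|_\infty<1$, and let $\vf_1,\dots,\vf_r\in\cQ_h$ be unimodular. The sets
$$
\Gamma(\zeta):=\Big\{\big(\Phi(a_j(\zeta),\vf_j(\zeta);w)\big)_{j=1}^r:\ |w|\le1\Big\}\subset\overline{\bD}^{\,r},\qquad\zeta\in\bT^n,
$$
form an \textbf{admissible family of discs} with center $(a_1,\dots,a_r)$. Distances in $\mathbb C^r$ are measured in the maximum norm.
\end{defin}

\begin{theorem}
\label{lift}
Let $\Gamma$ be an admissible family of discs and let $\eps>0$. There are inner functions $I_1,\dots,I_r$ such that $(I_1(\zeta),\dots,I_r(\zeta))$ lies within $\eps$ of $\Gamma(\zeta)$ for almost every $\zeta$.
\end{theorem}

\subsection{Structure of the Paper}

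Section \ref{discs} contains the proof of Theorem \ref{lift}, and of all the statements about $\cQ_h$ in Theorems \ref{main} and \ref{DRthm}. The statements about $\cQ$ on the bidisc then follow from the next result, proved in Section \ref{hered}.

\begin{theorem}
\label{QtoQh}
Let $n=2$. Then $\cQ=\cQ_h$. Moreover, $\dist(\vf,\cN)=\dist(\vf,H^\infty)$ for $\vf\in\cQ$, and consequently
$$
\dist(f,\cQ)\le\dist(f,\cN)\le2\dist(f,\cQ),\qquad f\in H^\infty .
$$
\end{theorem}

Its proof rests on the following way of smoothing several majorants at once. The inequalities between them are almost preserved, and no new negative frequencies appear.

\begin{theorem}
\label{core}
Let $n=2$, $\vf\in\cQ$ and $\delta>0$. Let finitely many $b_j\in\cB$ and $u_l\in C(\bT^2)$ be given. There are a positive linear operator $S$ on $L^\infty$ with $S1=1$, and functions $b_j'\in b_j+H^\infty$, such that
\begin{itemize}
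\item $\|S\vf-\vf\|_\infty\le\delta$ and $\|Su_l-u_l\|_\infty\le\delta$;
\item $\|b_j'-Sb_j\|_\infty\le\delta$ and $\|b_j'-b_j\|_1\le\delta$;
\item every $b_j'$ has a $\delta$-majorant.
\end{itemize}
\end{theorem}

We prove it in Sections \ref{circle} and \ref{bitorus}. The examples of Theorem \ref{ex} are built in Section \ref{examples}.

\section{Inner functions near a family of discs}
\label{discs}

\begin{lemma}
\label{algebra}
Both $\cQ$ and $\cQ_h$ are $C^*$-algebras. They contain $C(\bT^n)$ and all inner functions.
\end{lemma}

\begin{proof}
For a $C^*$-algebra $\cA$ put
$$
\|\vf\|_\cA:=\inf\Big\{\int\re b\,dm:\ b\in\cA\cap\cB,\ \re b\ge|\vf|\Big\},\qquad\vf\in L^\infty .
$$
This is a seminorm. It is monotone in $|\vf|$, and $\|\vf\|_\cA\le\|\vf\|_\infty$. Let $\cQ(\cA)$ be the closure of $C(\bT^n)$ in this seminorm, that is, the set of functions having $\eps$-majorants in $\cA$ for all $\eps$. From
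$$
\|\vf_1\vf_2-u_1u_2\|_\cA\le\|\vf_2\|_\infty\|\vf_1-u_1\|_\cA+\|u_1\|_\infty\|\vf_2-u_2\|_\cA
$$
we see that $\cQ(\cA)$ is a $C^*$-algebra. In particular, so is $\cQ=\cQ(L^\infty)$.

Now let $\cA$ be the $C^*$-algebra generated by $\cQ_h$ and the inner functions. It contains $C(\bT^n)$. We have $\cQ_h\subset\cQ(\cA)$ because $\cQ_h$ is self-majorizing, and inner functions belong to $\cQ(\cA)$ by \eqref{innermaj}. Hence $\cA\subset\cQ(\cA)$. This says that $\cA$ is self-majorizing, and so $\cA=\cQ_h$.
\end{proof}

Next we turn majorants into cutoff functions. A small fractional power makes the cutoff almost real, a device familiar from the theory of peak sets.

\begin{lemma}
\label{poly}
For $0<\eta<1$ there is $A=A(\eta)\ge1$ with the following property. For every $R$ there is a polynomial $P$ such that, on the set $\{s:\re s\ge0,\ |s|\le R\}$,
$$
|P|\le1,\qquad \big|P-|P|\big|\le\eta,\qquad|1-P(s)|\le\eta+A|s|,
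$$
and $|P(s)|\le\eta$ whenever $\re s\ge\eta$.
\end{lemma}

\begin{proof}
Let $\Theta(s)=(1+As)^{-\eta/4}$, where $A$ is so large that $\Theta(\eta)\le\eta/2$. For $\re s\ge0$ we have $|\Theta|\le1$, $|\arg\Theta|\le\eta/2$ and $|\Theta'|\le A$. For $\re s\ge\eta$ we have $|\Theta|\le\eta/2$. By Runge's theorem, some polynomial $P_0$ is within $\eta/8$ of $\Theta$ on our set. Then $P=P_0/(1+\eta/8)$ satisfies $|P|\le1$ and $|P-\Theta|\le\eta/4$ there, and all the claims follow.
\end{proof}

Thus, if $b\in\cB$, $\re b\ge0$ and $\|b\|_\infty\le R$, then $\psi=P(b)$ lies in $\cB$, and
\begin{equation}
\label{cut}
\|1-\psi\|_1\le\eta+A\|b\|_1,\qquad
\|\psi\chi\|_\infty\le\eta\max(1,\|\chi\|_\infty)\quad\text{whenever }|\chi|\le\re b .
\end{equation}

\begin{lemma}
\label{push}
Let $c_1,\dots,c_s\in\cQ_h$, $\|c_j\|_\infty\le1$, let $0<\delta<1$, and let $L\in\bZ_+$. There are $v\in\cN$ and $g_j\in Z^L\cN$ such that
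$$
|v|\le1,\qquad\int|v|\,dm\ge1-\delta,\qquad\|vc_j-g_j\|_\infty\le\delta .
$$
\end{lemma}

\begin{proof}
Put $\eta=\delta/2$ and $A=A(\eta)$. For each $c_j$ take a majorant in $\cQ_h$, normalized as in Remark \ref{normal}. Add these majorants and a small constant, and replace the continuous functions by their Fej\'er means. We get $b\in\cB\cap\cQ_h$ and trigonometric polynomials $p_j$ with
$$
\|p_j\|_\infty\le1,\qquad|c_j-p_j|\le\re b,\qquad\|b\|_1\le\eta/A .
$$
Let $\psi=P(b)$, with $R=\|b\|_\infty$. Then $\psi\in\cB\cap\cQ_h$, and \eqref{cut} gives $\|1-\psi\|_1\le\delta$ and $\|\psi(c_j-p_j)\|_\infty\le\delta$. For large $N$, the functions $v=Z^N\psi$ and $g_j=vp_j$ are as required.
\end{proof}

\subsection{Moving the center towards the torus}

We obtain inner functions by adding corrections of higher and higher frequency, as in Aleksandrov's construction for the ball \cite{A}. To keep uniform control, we carry a whole disc through the current point along the process.

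\begin{lemma}
\label{step}
Let $\Gamma$ be an admissible family with center $(a_j)$, let $0<\delta<1$, and let $L\in\bZ_+$. There is an admissible family $\Gamma'$ with center $(a_j')$ such that
\begin{itemize}
\item $a_j'-a_j\in Z^LH^\infty$ and $\|a_j'\|_2^2\ge1-\delta$;
\item for almost every $\zeta$, each point of $\Gamma'(\zeta)$ lies within $\delta$ of $\Gamma(\zeta)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\alpha=\max_j\|a_j\|_\infty<1$ and $\kappa=(1+\alpha)/(1-\alpha)$. For $|a|\le\alpha$,
\begin{equation}
\label{defect}
\kappa^{-1}(1-|w|^2)\le1-|\Phi(a,\xi;w)|^2\le\kappa(1-|w|^2).
\end{equation}
Fix $\rho<1$ with $2\kappa(1-\rho)\le\delta/3$. By \eqref{defect}, there is $\alpha'<1$ such that $|\Phi(a,\xi;w)|\le\alpha'$ for $|a|\le\alpha$, $|w|\le\rho$. By uniform continuity we can choose $0<\tau<\min(1-\alpha',\delta/6)$ so that
\begin{equation}
\label{unif}
|\Phi(x,\xi;w)-\Phi(x',\xi;w)|\le\delta\qquad\text{if }|x|\le\alpha',\ |x-x'|\le\tau,\ |\xi|=1,\ |w|\le1 .
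\end{equation}

By \eqref{series}, $\Phi(a_j,\vf_j;w)=a_j+\sum_{l\ge1}c_{jl}w^l$, where $c_{jl}\in\cQ_h$ and $\|c_{jl}\|_\infty\le\alpha^{l-1}$. Choose $d\ge1$ with $\sum_{l>d}\alpha^{l-1}\le\tau/2$. Apply Lemma \ref{push} to the functions $c_{jl}$, $l\le d$, with the given $L$ and with accuracy
$$
\delta'=\min\Big(\frac{\tau}{2d},\frac{\delta}{6\kappa}\Big).
$$
It gives $v$ and $g_{jl}$. Put
$$
\tilde a_j=\Phi(a_j,\vf_j;\rho v),\qquad a_j'=a_j+\sum_{l=1}^d\rho^lv^{l-1}g_{jl}.
$$
Then $a_j'\in a_j+Z^L\cN$ and $\|a_j'-\tilde a_j\|_\infty\le\tau$. In particular $\|a'_j\|_\infty\le\alpha'+\tau<1$. By \eqref{defect},
$$
\int(1-|a_j'|^2)\,dm\le2\tau+2\kappa\int(1-\rho|v|)\,dm\le2\tau+2\kappa(1-\rho+\delta')\le\delta .
$$

The function $D_j=1+\rho\,\bar a_j\vf_jv$ is invertible in $\cQ_h$, so $\vf_j'=\vf_j\bar D_j/D_j$ is a unimodular element of $\cQ_h$. A direct computation gives
$$
\Phi(\tilde a_j,\vf_j';w)=\Phi\Big(a_j,\vf_j;\frac{\rho v+w}{1+\rho\bar vw}\Big).
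$$
The change of parameter on the right does not depend on $j$. Hence the pairs $(\tilde a_j,\vf_j')$ describe the same sets $\Gamma(\zeta)$. Let $\Gamma'$ be the family defined by $(a_j',\vf_j')$. The second claim now follows from \eqref{unif}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lift}]
We may assume $\eps<1$. Starting from $\Gamma_0=\Gamma$, obtain $\Gamma_k$ from $\Gamma_{k-1}$ by Lemma \ref{step} with $\delta_k=2^{-k}\eps$ and $L=L_k$. Write $(a_j^k)$ for the center of $\Gamma_k$. We take $L_k>L_{k-1}$ so large that the terms of degree at least $L_k$ in each $a_j^{k-1}$ contribute at most $\delta_k$ to its squared $L^2$ norm.

The Taylor coefficients of degree less than $L_k$ do not change at step $k$ or later. Hence $a_j^k$ converges weak-star to some $I_j\in H^\infty$ with $|I_j|\le1$, and $\|I_j\|_2^2\ge1-\delta_{k-1}-\delta_k$ for all $k\ge2$. So $I_j$ is inner. As $\|a_j^k\|_2\le1=\|I_j\|_2$, the convergence holds in $L^2$, and almost everywhere along a subsequence. Finally, the point $(a_j^k(\zeta))_j$ belongs to $\Gamma_k(\zeta)$, so it lies within $\sum\delta_k=\eps$ of $\Gamma(\zeta)$. The same is then true of the limit.
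\end{proof}

\subsection{Quotients and convex combinations}

\begin{proof}[Proof of Theorem \ref{DRthm} for $\cQ_h$]
By Lemma \ref{algebra}, $\cQ_h$ contains the $C^*$-algebra generated by the inner functions, and so all uniform limits of their quotients. Conversely, let $\vf\in\cQ_h$ be unimodular. The family $\Gamma(\zeta)=\{(\vf(\zeta)w,w):|w|\le1\}$ is admissible, with center $(0,0)$. Theorem \ref{lift} gives inner functions with
$$
|I_1/I_2-\vf|=|I_1-\vf I_2|\le2\eps .
$$
Since a $C^*$-algebra is spanned by its unimodular elements, the inner functions generate $\cQ_h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, conditions (1)--(4)]
Lemma \ref{algebra} gives \textit{(1)} $\Rightarrow$ \textit{(4)}, so only \textit{(4)} $\Rightarrow$ \textit{(3)} remains. We average M\"obius maps, as in Bernard's argument. Let $0<\eps<1$, $a=(1-\eps/2)f$ and $\omega=e^{2\pi i/r}$. Only the powers divisible by $r$ survive when \eqref{series} is averaged over $\xi=\omega^j$. So for $|w|\le1$,
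$$
\Big|\frac1r\sum_{j=1}^r\Phi(a,\omega^j;w)-a\Big|\le\frac{(1-|a|^2)|a|^{r-1}}{1-|a|^r}=\frac{(1+|a|)\,|a|^{r-1}}{1+|a|+\dots+|a|^{r-1}}\le\frac2r .
$$
Theorem \ref{lift} with $a_j=a$, $\vf_j=\omega^j$ and accuracy $\eps/2$ yields \eqref{rate}.
\end{proof}

\section{Proof that quasi-continuity is hereditary in two variables}
\label{hered}

\begin{proof}[Proof of Theorem \ref{QtoQh}]
Let $\vf\in\cQ$, $f\in H^\infty$ and $0<\eps\le1$. We shall find a self-majorizing set $\{\vf,b_0,b_1,\dots\}$ with
\begin{equation}
\label{goal}
b_0\in H^\infty,\qquad\|b_0-\vf\|_\infty\le\|f-\vf\|_\infty+\eps .
\end{equation}
This gives $\vf\in\cQ_h$ and $\dist(\vf,\cN)=\dist(\vf,H^\infty)$. It also gives $\|f-b_0\|_\infty\le2\|f-\vf\|_\infty+\eps$, which is the last claim of the theorem.

Each time we add a majorant, we revise all the previous ones. Put
$$
\delta_k=\frac{\eps\,2^{-k}}{8(k+2)},\qquad b_{-1}^k=\vf\quad\text{for all }k\ge0,\qquad b_0^0=f .
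$$
At stage $k$ we will have $b_0^k,\dots,b_k^k\in\cB$ and continuous functions $u_{ij}$ such that
\begin{equation}
\label{inv}
|b_i^k-u_{ij}|\le\re b_j^k-2^{-k},\qquad 1\le j\le k,\quad-1\le i<j .
\end{equation}
For $k=0$ there is nothing to check.

Suppose that stage $k$ is done. Apply Theorem \ref{core} with $\delta=\delta_k$ to $\vf$, to $b_0^k,\dots,b_k^k$ and to all the $u_{ij}$ chosen so far. Call the new functions $b_0^{k+1},\dots,b_k^{k+1}$. Note that $\|b_i^{k+1}-Sb_i^k\|_\infty\le\delta_k$ holds for $i=-1$ as well. Since $S$ is positive and $S1=1$, \eqref{inv} gives
$$
|b_i^{k+1}-u_{ij}|\le S|b_i^k-u_{ij}|+2\delta_k\le\re Sb_j^k-2^{-k}+2\delta_k\le\re b_j^{k+1}-2^{-k}+3\delta_k .
$$
As $3\delta_k\le2^{-k-1}$, the old inequalities persist at stage $k+1$.

Each of $b_{-1}^{k+1},\dots,b_k^{k+1}$ has a $\delta_k$-majorant. So there are continuous $u_{i,k+1}$ and $c_i\in\cB$ with $|b_i^{k+1}-u_{i,k+1}|\le\re c_i$ and $\|c_i\|_1<\delta_k$. Set
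$$
b_{k+1}^{k+1}=2^{-k-1}+\sum_{i=-1}^kc_i .
$$
Then \eqref{inv} holds at stage $k+1$, and $\|b_{k+1}^{k+1}\|_1\le2^{-k}$.

Now fix $j\ge0$. For $k\ge j$ we have
$$
b_j^{k+1}-b_j^k\in H^\infty,\qquad\|b_j^{k+1}-b_j^k\|_1\le\delta_k,\qquad\|b_j^{k+1}\|_\infty\le\|b_j^k\|_\infty+\delta_k .
$$
Hence $b_j^k$ converges in $L^1$ to a function $b_j\in b_j^j+H^\infty\subset\cB$, and $\|b_j\|_1\le2^{2-j}$ for $j\ge1$. Letting $k\to\infty$ in \eqref{inv}, we get $|b_i-u_{ij}|\le\re b_j$ for $-1\le i<j$, $j\ge1$, where $b_{-1}=\vf$. So $\{\vf,b_0,b_1,\dots\}$ is self-majorizing. Finally,
$$
\|b_0^{k+1}-\vf\|_\infty\le\|S(b_0^k-\vf)\|_\infty+2\delta_k\le\|b_0^k-\vf\|_\infty+2\delta_k ,
$$
and $\sum2\delta_k\le\eps$. This proves \eqref{goal}.
\end{proof}

\section{Majorants with small mean. The case of the circle}
\label{circle}

In one variable, outer functions supply all the majorants we need.

\begin{lemma}
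\label{outer}
Let $\chi$ be measurable on $\bT$, $0\le\chi\le1$. There is $h\in H^\infty(\bD)$ with
$$
\re h\ge\chi,\qquad\|h\|_\infty\le4,\qquad\|h\|_1\le3\|\chi\|_1^{1/2}.
$$
\end{lemma}

\begin{proof}
Let $O$ be the outer function with $|O|=1-\chi/2$ and $O(0)>0$, and let $h=2(1-O)$. The first two claims are clear. For the third,
$$
\|1-O\|_2^2\le2(1-O(0))\le-2\int\log(1-\chi/2)\,dm\le2\|\chi\|_1 .\qedhere
$$
\end{proof}

Let $\vf\in L^\infty(\bT)$, $\|\vf\|_\infty\le1/2$. Applying the lemma to $\chi=|\vf-u|$, where $u$ is a Fej\'er mean of $\vf$, we see that $\vf\in\cQ$. So for $n=1$ the whole of $L^\infty$ is self-majorizing, and $\cQ_h=\cQ=L^\infty$. This finishes Theorems \ref{main} and \ref{DRthm} for $n=1$. The same majorants show that, for any $n$,
\begin{equation}
\label{onevar}
\text{every bounded function of a single variable $z_i$ belongs to }\cQ .
\end{equation}

\section{Smoothing on the bi-torus}
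\label{bitorus}

The idea is to average in $z_1$ where this hardly changes $\vf$, and to do nothing elsewhere. The cutoff separating the two regions has negative frequencies in both variables. So it may only multiply the part of $b_j$ that has high frequency in both variables. The part with high frequency in $z_1$ and low frequency in $z_2$ is controlled by Lemma \ref{outer}.

\begin{proof}[Proof of Theorem \ref{core}]
By homogeneity we may assume that $\|\vf\|_\infty\le1$, $\|b_j\|_\infty\le1$ and $\delta<1$. Put $\eta=\delta/18$ and $A=A(\eta)$. Choose a continuous $u$ and $c_0\in\cB$ with
$$
\|u\|_\infty\le1,\qquad|\vf-u|\le\re c_0,\qquad\|c_0\|_1\le\eta/A .
$$
Fix $N$ such that $c_0$ and all the $b_j$ belong to $\bar Z^NH^\infty$. Let $P$ be the polynomial of Lemma \ref{poly} for $R=2\|c_0\|_\infty+24$, and let $d\ge1$ bound its degree. It is important that $d$ and $N$ are fixed before the scale of averaging.

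Let $F_M$ be the Fej\'er kernel, $\widehat F_M(l)=(1-|l|/M)_+$. For $M>dN$ put
$$
G_M(z)=F_M(z)+\sum_{|l|\le dN}\frac{|l|}{M}z^l .
$$
Then $\widehat G_M(l)=1$ for $|l|\le dN$, and $\|G_M-F_M\|_1\to0$. Fix $M_0>dN$ such that $\|G_M-F_M\|_1\le\eta$ for all $M\ge M_0$. Let $V_2$ be convolution with $G_{M_0}$ in $z_2$. Let $K$ and $V_1$ be convolution in $z_1$ with $F_M$ and $G_M$, respectively, where $M\ge M_0$ will be chosen shortly.

Consider $e_j=(1-V_1)V_2b_j$. We have $|e_j|\le6$. Also $V_2b_j=\sum_{|l|<M_0}z_2^l\beta_{jl}(z_1)$, where the bounded functions $\beta_{jl}$ do not depend on $M$. Therefore
$$
|e_j|\le6\chi(z_1),\qquad\chi:=\min\Big(1,\ \sum_{j,l}|(1-V_1)\beta_{jl}|\Big).
$$
By Fej\'er's theorem, $\|\chi\|_1\to0$ as $M\to\infty$. Let $h$ be given by Lemma \ref{outer} for this $\chi$, and put
$$
c=c_0+Kc_0+6h(z_1).
$$
Whatever $M$ is, we have $c\in\bar Z^NH^\infty$, $\|c\|_\infty\le R$, and
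\begin{equation}
\label{cmaj}
|e_j|\le\re c,\qquad|(1-K)(\vf-u)|\le\re c .
\end{equation}
Now take $M$ so large that
$$
\|c\|_1\le3\eta/A,\qquad\|Ku-u\|_\infty\le\eta,\qquad\|Ku_l-u_l\|_\infty\le\eta,\qquad\|Kb_j-b_j\|_1\le\eta .
$$

Define $\psi=P(c)$ and
$$
Sg=(1-|\psi|)\,g+|\psi|\,Kg,\qquad b_j'=b_j-\psi\,(1-V_1)(1-V_2)b_j .
$$
Since $|\psi|\le1$, the operator $S$ is positive, and $S1=1$. The spectrum of $(1-V_1)(1-V_2)b_j$ lies in $\{k_1>dN,\ k_2>dN\}$, while $\psi\in\bar Z^{dN}H^\infty$. Hence $b_j'-b_j\in H^\infty$.

For the first claim, $\|Su_l-u_l\|_\infty\le\eta$ is clear. By \eqref{cut} and \eqref{cmaj},
$$
|S\vf-\vf|\le|Ku-u|+|\psi|\,|(1-K)(\vf-u)|\le5\eta .
$$

For the second claim, write
$$
b_j'-Sb_j=(|\psi|-\psi)(1-K)b_j+\psi\,(V_1-K)b_j+\psi e_j .
$$
The three terms are bounded by $2\eta$, $\eta$ and $6\eta$, the last one again by \eqref{cut} and \eqref{cmaj}. So $\|b_j'-Sb_j\|_\infty\le9\eta$, and $\|b_j'-b_j\|_1\le9\eta+\|Kb_j-b_j\|_1\le10\eta$.

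For the third claim, observe that
$$
|b_j'-Kb_j|\le9\eta+2(1-|\psi|)\le\re\big(9\eta+2(1-\psi)\big).
$$
By \eqref{cut}, the right-hand side has integral at most $17\eta$. The function $Kb_j$ is a finite sum of powers of $z_1$ multiplied by bounded functions of $z_2$. So $Kb_j\in\cQ$, by \eqref{onevar} and Lemma \ref{algebra}. Adding an $\eta$-majorant for $Kb_j$ to $9\eta+2(1-\psi)$, we get an $18\eta$-majorant for $b_j'$.
\end{proof}

\section{The proof of Theorem \ref{ex}}
\label{examples}

Integration in one variable maps $\cB$ and $C(\bT^n)$ to the corresponding classes on $\bT^{n-1}$, and it preserves \eqref{maj}. So it also maps $\cQ$ to $\cQ$. We will use this several times.

We start on the circle. Choose inductively integers $M_1<M_2<\cdots$ and continuous functions $\chi_k:\bT\to[0,1]$ such that
\begin{itemize}
\item the supports of the $\chi_k$ are pairwise disjoint, and that of $\chi_k$ is a finite union of closed arcs of total measure at most $4^{-k}$;
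\item $\chi_k=1$ in a neighborhood of more than half of the $M_k$-th roots of unity.
\end{itemize}
This is possible, because the earlier supports form a finite union of closed arcs of measure less than $1/3$. As $L\to\infty$, the measure $F_L(\xi^{M_k})\,dm(\xi)$ tends to the uniform distribution on these roots. So we can fix $L=L_k$ for which it gives mass at least $1/2$ to the set $\{\chi_k=1\}$.

Let $q_k$ be a Fej\'er mean of $\chi_k$ with $|q_k-\chi_k|\le4^{-k}$, so that $0\le q_k\le1$. Choose $N_1<N_2<\cdots$ with $N_k\ge\deg q_k$. On $\bT^2$ define
$$
Y_k=(z_1z_2)^{N_k},\qquad f_k=Y_k\,q_k(z_1\bar z_2),\qquad\nu_k=F_{L_k}\big((z_1\bar z_2)^{M_k}\big).
$$
Then $f_k$ is a holomorphic homogeneous polynomial of degree $2N_k$, and for $J\ge0$
\begin{equation}
\label{fk}
|f_k|\le1,\qquad\|f_k\|_1\le2\cdot4^{-k},\qquad\sum_{k>J}|f_k|\le1+4^{-J}.
\end{equation}
The function $\nu_k$ is a probability density with spectrum in $\{(lM_k,-lM_k):l\in\bZ\}$. Therefore
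\begin{equation}
\label{repr}
\int b\,\nu_k\,dm=\int b\,dm\qquad\text{if }b\in\bar Z^NH^\infty(\bD^2)\text{ and }M_k>N .
\end{equation}

\begin{lemma}
\label{RL}
If $\vf$ is quasi-continuous on $\bT^2$ and $s\ge1$ is an integer, then $\int\vf\,\bar Y_k^s\,\nu_k\,dm\to0$.
\end{lemma}

\begin{proof}
All frequencies of $\bar Y_k^s\nu_k$ have total degree $-2sN_k$. So the claim is true for trigonometric polynomials, and hence for continuous functions. If $u$ and $b$ are as in \eqref{maj}, then \eqref{repr} gives $\int|\vf-u|\,\nu_k\,dm<\eps$ for large $k$.
\end{proof}

\subsection{Two variables: proof of (a)}

Let $f_\la=\sum\la_kf_k$. By \eqref{fk}, $f_\la\in H^\infty$ and $\|f_\la\|_\infty\le2\sup|\la_k|$. Polynomials belong to $\cN$, so \eqref{fk} also gives the upper bound for $\dist(f_\la,\cN)$. Comparing total degrees, we get
$$
\Big|\int f_\la\,\bar Y_k\,\nu_k\,dm\Big|=|\la_k|\int q_k(z_1\bar z_2)\,\nu_k\,dm\ge|\la_k|\Big(\frac12-4^{-k}\Big).
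$$
By Lemma \ref{RL}, $\|f_\la-\vf\|_\infty\ge\frac12\limsup|\la_k|$ for every quasi-continuous $\vf$ on $\bT^2$. For $n>2$ we use the same $f_\la$ and integrate $\vf$ in the remaining variables. \qed

\subsection{Three variables: proof of (b)}

Put
$$
g_k=f_k\Big(\frac{z_3+f_k}{2}\Big)^k,\qquad g=\sum_{k\ge1}g_k,\qquad t_J=\sum_{k>J}g_k .
$$
Since $|g_k|\le|f_k|$, we have $g\in H^\infty(\bD^3)$ and $\|t_J\|_1\to0$. The difference $g-t_J$ is a polynomial.

\subsubsection*{The function $g$ is quasi-continuous}
Let $J$ be even, and let
$$
h_J=(1+4^{-J})^{-1}\,\bar z_3\sum_{k>J}f_k .
$$
Then $h_J\in\cB$ and $|h_J|\le1$. At a given point, $\chi_k(z_1\bar z_2)\ne0$ for at most one $k>J$, and the other terms of $\sum_{j>J}|f_j|$ add up to at most $4^{-J}$. If such a $k$ exists, then $|h_J-\bar z_3f_k|\le2\cdot4^{-J}$. In either case,
$$
|t_J|\le(J+1)4^{-J}+\Big|\frac{1+h_J}{2}\Big|^J .
$$
On the circle, $|(1+s)/2|^J$ is a trigonometric polynomial, so it equals $\re\beta_J(s)$ for some polynomial $\beta_J$. By subharmonicity, $|(1+s)/2|^J\le\re\beta_J(s)$ for $|s|\le1$. Because of the factor $\bar z_3$, all positive powers of $h_J$ have mean zero. Hence
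$$
\int\re\beta_J(h_J)\,dm=\re\beta_J(0)=\int_\bT\Big|\frac{1+\xi}{2}\Big|^Jdm(\xi)\to0 .
$$
So, given $\eps$, the function $(J+1)4^{-J}+\beta_J(h_J)$ is an $\eps$-majorant for $g$ when $J$ is large.

\subsubsection*{Its small majorants are not quasi-continuous}
Choose $L_k'$ so that $\int_\bT|(1+\xi)/2|^kF_{L_k'}(\xi)\,dm\ge1/2$, and consider the probability densities
$$
\mu_k=\nu_k\cdot F_{L_k'}(\bar z_3Y_k)
$$
on $\bT^3$. We claim that
\begin{equation}
\label{mulim}
\int b\,\mu_k\,dm\to\int b\,dm\qquad\text{for every }b\in\cB\cap\cQ .
\end{equation}
Let $b\in\bar Z^NH^\infty$ be quasi-continuous, and let $b_l=\int b\,\bar z_3^l\,dm(z_3)$. Each $b_l$ is quasi-continuous on $\bT^2$, and
$$
\int b\,\mu_k\,dm=\sum_{l\ge-N}\widehat F_{L_k'}(l)\int b_l\,Y_k^l\,\nu_k\,dm .
$$
For large $k$, the terms with $l\ge1$ vanish, since all their frequencies have positive total degree. The term with $l=0$ equals $\int b\,dm$, by \eqref{repr}. The $N$ terms with $l<0$ tend to zero by Lemma \ref{RL}. This proves \eqref{mulim}. In particular, $\mu_k\,dm\to dm$ weakly.

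With respect to $\mu_k\,dm$, the pair $(z_1,z_2)$ has density $\nu_k$, and $\xi=\bar z_3Y_k$ is independent of it and has density $F_{L_k'}$. For $k>J$, on the set $\{\chi_k(z_1\bar z_2)=1\}$ we have $q_k\ge1-4^{-k}$, and so
$$
|t_J|\ge|g_k|-4^{-J}\ge\Big|\frac{1+\xi}{2}\Big|^k-(k+1)4^{-k}-4^{-J}.
$$
Consequently,
\begin{equation}
\label{lower}
\liminf_k\int|t_J|\,\mu_k\,dm\ge\frac14-4^{-J}.
\end{equation}

Suppose now that $g\in\cQ_h$ on $\bT^n$, for some $n\ge3$. Then $g$ has a quasi-continuous $\eps$-majorant with $\eps=1/10$. After integration in $z_4,\dots,z_n$, we get $u\in C(\bT^3)$ and $b\in\cB\cap\cQ$ on $\bT^3$ with $|g-u|\le\re b$ and $\int\re b\,dm<\eps$. The function $u_J=u-(g-t_J)$ is continuous, and $|t_J-u_J|\le\re b$. By \eqref{mulim},
$$
\limsup_k\int|t_J|\,\mu_k\,dm\le\eps+\|u_J\|_1\le2\eps+\|t_J\|_1 .
$$
For large $J$ this contradicts \eqref{lower}. \qed

\begin{thebibliography}{BGM}

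\bibitem[A]{A} A.~B.~Aleksandrov, \emph{The existence of inner functions in a ball}, Mat. Sb. \textbf{118} (1982), 147--163.

\bibitem[BGM]{BGM} A.~Bernard, J.~B.~Garnett, D.~E.~Marshall, \emph{Algebras generated by inner functions}, J. Funct. Anal. \textbf{25} (1977), 275--285.

\bibitem[DR]{DR} R.~G.~Douglas, W.~Rudin, \emph{Approximation by inner functions}, Pacific J. Math. \textbf{31} (1969), 313--320.

\bibitem[F]{F} S.~Fisher, \emph{The convex hull of the finite Blaschke products}, Bull. Amer. Math. Soc. \textbf{74} (1968), 1128--1129.

\bibitem[G]{G} J.~B.~Garnett, \emph{Bounded Analytic Functions}, Academic Press, 1981.

\bibitem[M]{M} D.~E.~Marshall, \emph{Blaschke products generate $H^\infty$}, Bull. Amer. Math. Soc. \textbf{82} (1976), 494--496.

\bibitem[Ra]{Ra} R.~M.~Range, \emph{A small boundary for $H^\infty$ on the polydisc}, Proc. Amer. Math. Soc. \textbf{32} (1972), 253--255.

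\bibitem[R1]{R1} W.~Rudin, \emph{Convex combinations of unimodular functions}, Bull. Amer. Math. Soc. \textbf{75} (1969), 795--797.

\bibitem[R2]{R2} W.~Rudin, \emph{New Constructions of Functions Holomorphic in the Unit Ball of $\mathbb C^n$}, CBMS Regional Conference Series in Mathematics 63, Amer. Math. Soc., 1986.

\end{thebibliography}

\end{document}
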